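# Colour Screening and the Azimuthal Dependence of Instanton-Induced Glueball Production

Claude

*Autonomous unpublished manuscript*

**Abstract.** The instanton mechanism for central production of spin-zero glueballs is worked out with the colour-screening gluon retained. For any two-gluon pomeron the azimuthal distributions obey sharp inequalities, of which the known $\cos^2\Phi$ and $\sin^2\Phi$ laws are the extreme case. For the leading BFKL pomeron and a small instanton the scalar amplitude is found in closed form. The pseudoscalar decouples exactly from two pomerons of zero conformal spin when the instanton is pointlike, and the finite-size term which restores it is calculated.

---

The WA102 experiment found that the yield of a centrally produced meson depends strongly on the azimuthal angle $\Phi$ between the final protons [1]. The glueball candidate $f_0(1500)$, for example, prefers small $\Phi$. Such correlations have been proposed as a glueball filter [2], and the pseudoscalar glueball candidate $X(2370)$ [3] gives a new reason to calculate them.

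Kochelev [4] obtained $\cos^2\Phi$ for even parity and $\sin^2\Phi$ for odd parity from the fusion of two gluons on an instanton. He used the leading-gluon model [5], in which the second gluon of the pomeron carries colour but no momentum. Shuryak and Zahed [6] found the same laws from sphaleron production, after replacing the screening-gluon exchange by a constant.

In other approaches the pomeron–pomeron–meson vertex is fitted [7,8] or taken from holography [9]. The Durham group [10] keeps the screening-gluon loop and evaluates it with model gluon densities, numerically or for small proton momenta. They find a nearly flat scalar distribution and a suppressed, infrared-sensitive pseudoscalar. The BFKL treatment of central production in [11] is restricted to zero momentum transfer, where $\Phi$ is undefined.

In this letter we remove the leading-gluon approximation from the instanton mechanism. We first prove the inequalities (7), which hold for every two-gluon pomeron. We then treat the screening loop analytically for the BFKL pomeron at nonzero momentum transfer. This gives the selection rule (12), the scalar amplitude (23), and the finite-size results (25) and (26). To our knowledge these results are new. The vertex is taken from [4], the form of the loop from [10], and the pomeron eigenfunctions from Lipatov [12].

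Relative to a free propagator, a gluon attached to an instanton of size $\rho$ carries the factor $\bar\eta_{a\mu\nu}q_\nu F(\rho|q|)$, up to a constant [4]. Here

$$F(x)=\frac4{x^2}-2K_2(x)=1+\frac{x^2}{4}\ln x+O(x^2).\tag{1}$$

We take the product of two such factors as the form factor of the vertex. The screening gluon is assumed not to touch the instanton. Proton spin and absorption are neglected unless mentioned.

We write transverse vectors as complex numbers and put

$$k_1=p'_{1t},\qquad k_2=-p'_{2t},\qquad p_i=|k_i|,\qquad \theta=\arg k_1-\arg k_2=\pi-\Phi ,$$

where $p'_{it}$ are the momenta of the final protons. If the screening gluon carries $Q$, the fusing gluons carry $-a$ and $b$, with $a=k_1-Q$ and $b=k_2-Q$.

At high energy, contracting the two 't Hooft symbols with the beam momenta gives $a\cdot b$ from the metric terms and $\pm i\,a\times b$ from the $\epsilon$ term. Thus the instanton gives $a\bar b$ and the anti-instanton gives $\bar ab$. A scalar couples to their sum and a pseudoscalar to their difference. Up to the couplings of the two states, the amplitudes are

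$$A_S+iA_P=2\pi\int d^2Q\,|Q|^2\,a\bar b\,F(\rho|a|)F(\rho|b|)\,\Psi_{k_1}(Q)\Psi_{k_2}(Q).\tag{2}$$

The function $\Psi_k(Q)$ is the amplitude for a colour-singlet pair of gluons with momenta $Q$ and $k-Q$. It includes both propagators, and the factor $|Q|^2$ removes the one counted twice. By a two-gluon pomeron we mean any $\Psi$ which is real apart from an overall phase, is invariant under rotations and reflections, and makes (2) convergent. At central rapidity it is the same for both protons. The result of [4] follows when the integral is concentrated at $Q=0$, since then $A_S+iA_P\propto e^{i\theta}$.

It is convenient to rewrite (2) as

$$A_S+iA_P=\int\frac{d^2Q}{2\pi}F(\rho|a|)F(\rho|b|)\,v_{k_1}\bar v_{k_2},\qquad v_k(Q)=-2\pi\,Q(k-Q)\Psi_k(Q).\tag{3}$$

Let us first see what follows for arbitrary $\Psi$. A common rotation of $k$ and $Q$ by $\beta$ multiplies $v$ by $e^{2i\beta}$. Hence, for $k=pe^{i\alpha}$ and $Q=|Q|e^{i\varphi}$,

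$$F(\rho|k-Q|)\,v_k(Q)=\frac{e^{2i\varphi}}{|Q|}\sum_{m=-\infty}^{\infty}U_m(p,\xi)\,e^{im(\alpha-\varphi)},\qquad \xi=(|Q|,\rho).\tag{4}$$

Reflection invariance makes the $U_m$ real. Integration over $\varphi$ gives

$$A_S+iA_P=\sum_mc_m e^{im\theta},\qquad c_m=\int d\xi\,U_m(p_1,\xi)U_m(p_2,\xi).\tag{5}$$

Here $d\xi$ is $d|Q|/|Q|$ times any positive weight over instanton sizes.

Define the azimuthal distributions $W_{S,P}(\Phi)=\int d\mu(p_1)d\mu(p_2)A_{S,P}^2$, where $\mu$ is any positive measure. This covers both fixed $t_1=t_2$ and integration over equal ranges of $t_1$ and $t_2$. From (5),

$$W_S\pm W_P=\sum_{m,m'}T_{mm'}\cos(m\mp m')\theta,\qquad 
T_{mm'}=\int d\xi\, d\xi'\Big[\int d\mu(p)\,U_m(p,\xi)U_{m'}(p,\xi')\Big]^2 .\tag{6}$$

All $T_{mm'}$ are non-negative, and $W_P$ vanishes at $\theta=0$. Therefore, for every $\Phi$ and every integer $j\ge0$,

$$\boxed{\;W_S(\Phi)+W_P(\Phi)\le W_S(\pi),\qquad (-1)^j\!\int_0^\pi\! W_S\cos j\Phi\,d\Phi\ \ge\ \Big|\int_0^\pi\! W_P\cos j\Phi\,d\Phi\Big|\;}\tag{7}$$

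The laws $\cos^2\Phi$ and $\sin^2\Phi$ saturate all these inequalities, so they cannot be improved. Two consequences do not involve the unknown couplings: the scalar yield is largest at $\Phi=\pi$, and $\langle\cos\Phi\rangle_S\le0$.

A flux factor $(M_R^2+|k_1-k_2|^2)^{-\beta}$, with glueball mass $M_R$ and constant $\beta>0$, does not change (7). It is a positive superposition of the functions $e^{-\tau(p_1^2+p_2^2)}(p_1p_2\cos\theta)^j$, and each of these keeps the cosine coefficients in (6) non-negative. At $t_1=t_2$ the squared transverse momentum of the glueball is $|k_1-k_2|^2=2|t|(1+\cos\Phi)$. This agrees with [6], whereas the flux factor of [4] has the opposite sign of $\cos\Phi$.

We now specialize to the leading-logarithmic BFKL pomeron. In terms of the gluon positions $z$ and $w$, its wave function is

$$N_k(z,w)=\int d^2Q\,e^{i(k-Q)\cdot z+iQ\cdot w}\,\Psi_k(Q).\tag{8}$$

We use the following result of [12]. Up to terms depending on only one of $z$ and $w$, $N_k$ is a superposition of the Fourier transforms in $c$ of

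$$E^{n,\nu}=\Big[\frac{z-w}{(z-c)(w-c)}\Big]^{h}\Big[\frac{\bar z-\bar w}{(\bar z-\bar c)(\bar w-\bar c)}\Big]^{1-h^*},\qquad h=\frac{1+n}2+i\nu .$$

The conformal spin $n$ is even, $\nu$ is real, and the Casimir equations are

$$(z-w)^2\partial_z\partial_wE=\lambda E,\qquad(\bar z-\bar w)^2\bar\partial_z\bar\partial_wE=\lambda^*E,\qquad\lambda=\frac14-\Big(\frac n2+i\nu\Big)^2 .\tag{9}$$

Over a rapidity interval $Y$ each component is multiplied by $e^{\omega Y}$. Here $\omega(n,\nu)=2\bar\alpha_s\,{\rm Re}\,[\psi(1)-\psi(\frac{1+|n|}2+i\nu)]$ and $\bar\alpha_s=N_c\alpha_s/\pi$.

Consider first a pointlike instanton, $F=1$. From (8), $\bar\partial_z\bar\partial_wN_k|_{z=0}=\frac1{8\pi}\int d^2Q\,e^{iQ\cdot w}v_k(Q)$. Parseval's formula and $\bar N_k=N_{-k}$ then turn (3) into

$$A_S+iA_P=\frac8\pi\int d^2w\;\bar\partial_z\bar\partial_wN_{k_1}\;\partial_z\partial_wN_{-k_2}\Big|_{z=0}.\tag{10}$$

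For $A_S-iA_P$ one interchanges $\partial$ and $\bar\partial$. The self-dual vertex therefore acts on one pomeron with the antiholomorphic Casimir operator and on the other with the holomorphic one. For two eigenfunctions with $\lambda_i=|\lambda_i|e^{i\delta_i}$, Eq. (9) gives

$$A_S=G\cos(\delta_2-\delta_1),\qquad A_P=G\sin(\delta_2-\delta_1),\qquad G=\frac8\pi|\lambda_1\lambda_2|\int\frac{d^2w}{|w|^4}N_{k_1}N_{-k_2}.\tag{11}$$

The integral is taken after superposing in $\nu_1$ and $\nu_2$, which makes it converge at $w=0$.

The cosine and sine of [4] thus survive screening, but their argument is now the relative phase of the Casimir eigenvalues. Since ${\rm Im}\,\lambda=-n\nu$, we obtain

$$\boxed{\;A_P=0\quad\text{for } n_1=n_2=0,\ F=1\;}\tag{12}$$

This holds for all $t_1$, $t_2$, $\Phi$ and rapidities, and for any proton impact factors, because the instanton and anti-instanton integrands in (10) coincide point by point. It applies to any pseudoscalar with a local $G^a_{\mu\nu}\tilde G^a_{\mu\nu}$ coupling.

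Parity alone allows a term $p_1p_2\sin\Phi$ [10]. According to (12), a local vertex can produce it only if one pomeron has $|n|\ge2$. Since $\omega(0,0)-\omega(2,0)=4\bar\alpha_s$, it is suppressed by $e^{-4\bar\alpha_sY}$, up to powers of $Y$.

Let us now calculate the distributions for finite $\rho$. At large $Y$ and fixed $t\ne0$ the saddle point $n=\nu=0$ dominates. Omitting a factor which depends only on $p$ and $Y$, we have

$$N_k(0,w)=\int\frac{d^2c}{2\pi}\frac{|w|\,e^{ik\cdot c}}{|c||w-c|}=\frac{|w|}\pi\int_0^1\frac{du\;e^{iuk\cdot w}}{\sqrt{u(1-u)}}K_0\big(p|w|\sqrt{u(1-u)}\big),\tag{13}$$

where the second form uses a Feynman parameter. With $\lambda=1/4$,

$$v_k(Q)=\int\frac{d^2w}{2\pi}\,e^{-iQ\cdot w}\,\frac{N_k(0,w)}{\bar w^2}.\tag{14}$$

The function (13) is bounded, and at small $w$ it behaves as $|w|e^{ik\cdot w/2}[\ln(8/p|w|)-\gamma_E]$. Hence $v_k$ is locally square integrable. The series of $K_0$ gives its expansion for $|Q|>2p$:

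$$v_k=-\frac{q^2}{|q|^3}\,\ell+O\Big(\frac{p^2\ell}{|q|^3}\Big),\qquad q=Q-\frac k2,\qquad \ell=\ln\frac{16|q|}{p}-2 .\tag{15}$$

The harmonics of $v_k$ can be found exactly. Put $j=|m|$, $j'=|m-2|$ and

$$X_j(s)=\frac{\Gamma(\frac{j+s}2)}{\Gamma(1+\frac{j-s}2)},\qquad Z_j(s)=\frac{\Gamma(\frac{j+1-s}2)}{\Gamma(\frac{j+1+s}2)} .$$

For real $k=p$ and $0<{\rm Re}\,s<1/2$, the substitution $w=cy$ factorizes the Mellin transform of (13):

$$\int\frac{d^2w}{2\pi}|w|^{s-3}e^{im\arg w}N_p=\Big[i^j\!\int_0^\infty\! dx\,x^{s-1}J_j(px)\Big]\Big[\int\frac{d^2y}{2\pi}\frac{|y|^{s-2}e^{im\arg y}}{|1-y|}\Big].\tag{16}$$

The first bracket is $\frac12i^j(2/p)^sX_j$. The second is the complex beta integral, equal to $\frac12X_jZ_j$. The Fourier transform (14) adds a factor $(-i)^{j'}$ and the integral $\int_0^\infty dx\,x^{-s}J_{j'}(|Q|x)=2^{-s}|Q|^{s-1}Z_{j'}$. So at $F=1$ the coefficients in (4) are

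$$U_m=i^{\,j-j'}\int\frac{ds}{2\pi i}\Big(\frac{|Q|}p\Big)^sR_m(s),\qquad R_m=\frac14X_j^2Z_jZ_{j'},\tag{17}$$

where $i^{\,j-j'}=\pm1$. As a check, the poles at $s=0$ for $m=0$ and at $s=-1$ for $m=\pm1$ reproduce (15). The gamma functions cancel in the product

$$R_m(s)R_m(-s)=\frac1{(m^2-s^2)^2}.\tag{18}$$

Take $p_1\sim p_2\sim p$ with $\rho p\ll1$, and let $L=\ln(1/\rho p)$. In (3) we may replace $F(\rho|a|)F(\rho|b|)$ by $F^2(\rho|Q|)$, with an error $O(\rho^2p^2L^4)$. Indeed, by (1) the region $|Q|\lesssim p$ changes by $O(\rho^2p^2L)$. For $|Q|\gg p$ the first-order change is odd in $Q$ and averages to zero against the leading term of (15). What remains is $O(\rho^2p^2L^3)\,d|Q|/|Q|$ up to $|Q|\sim1/\rho$, and falls as a power beyond.

By (15), the squares of the harmonics with $m\neq0$ sum to $O(p^2\ell^2/|Q|^2)$. In these harmonics we may therefore put $F=1$ with the same error. Parseval's formula for the Mellin transform and (18) give

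$$c_m=\int\frac{d\tau}{2\pi}\frac{e^{i\tau\Delta}}{(m^2+\tau^2)^2}=\frac{1+|m|\Delta}{4|m|^3}e^{-|m|\Delta},\qquad\Delta=\Big|\ln\frac{p_1}{p_2}\Big| .\tag{19}$$

The equality $c_m=c_{-m}$ confirms (12).

The instanton size enters through the zeroth harmonic,

$$c_0=\int\frac{ds_1ds_2}{(2\pi i)^2}\,R_0(s_1)R_0(s_2)M(s_1+s_2)\,(\rho p_1)^{-s_1}(\rho p_2)^{-s_2}.\tag{20}$$

The standard Mellin transforms of $K_2$ and $K_2^2$, continued to $0<{\rm Re}\,s<4$, give

$$M(s)=\int_0^\infty\! dx\,x^{s-1}F^2=2^s\,\Gamma\big(\tfrac s2-2\big)\Gamma\big(\tfrac s2\big)\Big[\frac{\Gamma(\frac s2+2)\Gamma(\frac s2)}{2\Gamma(s)}-1\Big].\tag{21}$$

Near $s=0$,

$$\ln[s^2R_0]=(\ln16-2)s+\big(\zeta(3)-\tfrac23\big)s^3+\dots,\qquad \ln[sM]=\kappa_1s+\frac{\kappa_2s^2}2+\frac{\kappa_3s^3}6+\dots,$$

with $\kappa_1=\ln2-\gamma_E+\frac34-\frac{\pi^2}{12}$, $\kappa_2=\zeta(3)+\frac5{16}-\frac{\pi^4}{144}\approx0.838$ and $\kappa_3\approx-0.519$.

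Let $p_1\ge p_2$, and move the $s_2$ contour to ${\rm Re}\,s_2=-2+\varepsilon$. The pole at $s_2=-s_1$ gives $\int\frac{ds_1}{2\pi i}(p_2/p_1)^{s_1}s_1^{-4}$, which vanishes on closing the contour to the right. We take the residue at $s_2=0$ and then move the $s_1$ contour past $s_1=0$ in the same way. This yields

$$c_0=\frac{L_1^2L_2}2-\frac{L_1^3}6+\frac{\kappa_2}2(L_1+L_2)+\frac{\kappa_3}3+\frac23-\zeta(3),\qquad L_i=\ln\frac{16e^{\kappa_1-2}}{\rho p_i}\approx\ln\frac{2.26}{\rho p_i}.\tag{22}$$

For any $\varepsilon>0$, the scalar amplitude is therefore

$$\boxed{\;A_S=c_0+\frac12\sum_{m=1}^\infty(-1)^m\,\frac{1+m\Delta}{m^3}\,e^{-m\Delta}\cos m\Phi+O\big((\rho p)^{2-\varepsilon}\big)\;}\tag{23}$$

This replaces the $\cos\Phi$ of [4,6]. It has no free parameter besides $\rho$, and its $\Phi$-dependent part is independent of $\rho$.

The derivative of the series is the Bloch–Wigner dilogarithm $D(z)={\rm Im\,Li}_2(z)+\ln|z|\arg(1-z)$:

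$$\frac{dA_S}{d\Phi}=\frac12D\big(e^{-\Delta+i(\pi-\Phi)}\big).\tag{24}$$

Since $D$ is positive in the upper half-plane [13], the amplitude rises monotonically from $\Phi=0$ to $\Phi=\pi$. At $t_1=t_2$ it runs from $c_0-\frac38\zeta(3)$ to $c_0+\frac12\zeta(3)$, with $c_0\approx L_1^3/3+0.84L_1-0.71$. The zero at $\Phi=\pi/2$ has disappeared.

For the pseudoscalar, (12) allows us to replace $F(\rho|a|)F(\rho|b|)$ in (2) by $F(\rho|a|)F(\rho|b|)-1$. Put $Q=r+(k_1+k_2)/2$ and $d=k_1-k_2$. Then $a=d/2-r$, $b=-d/2-r$ and ${\rm Im}(a\bar b)={\rm Im}(r\bar d)$. For $|r|\gg p$, Eq. (15) gives

$$4\pi^2|Q|^2\Psi_{k_1}\Psi_{k_2}=\frac{\ell_1\ell_2}{|r|^4}\Big[1-\frac{r\cdot(k_1+k_2)}{2|r|^2}+O\Big(\frac p{\ell|r|}+\frac{p^2}{|r|^2}\Big)\Big],$$

where $\ell_i=\ln(16|r|/p_i)-2$. The product of the form factors equals $F^2(\rho|r|)$ up to second order in $d$. The angular average of ${\rm Im}(r\bar d)$ is zero, and that of ${\rm Im}(r\bar d)\;r\cdot(k_1+k_2)$ is $-|r|^2p_1p_2\sin\Phi$.

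The regions $|r|\lesssim p$ and $|r|\gtrsim1/\rho$ contribute at most $O(\rho^2p^2L^2)$. Between them $F^2-1\simeq\frac12\rho^2|r|^2\ln\rho|r|$. With $y=\ln(|r|/p)$ and $\int_0^Ly^2(y-L)\,dy=-L^4/12$, we find

$$\boxed{\;A_P=-\frac{1}{48}\,\rho^2p_1p_2\,L^4\sin\Phi+O(\rho^2p^2L^3)\;}\tag{25}$$

The $\sin^2\Phi$ law is recovered, but for the leading pomeron it is entirely due to the finite size of the instanton. Power counting alone would give a contribution of order unity from $|Q|\sim p$, the infrared region to which the estimates of [10] are sensitive. Here that contribution cancels.

The opposite limit, $\rho p\gg1$, can also be evaluated. Take $p_1=p_2=p$ and fixed $\Phi\ne\pi$. Since $F\simeq4/x^2$, the integral (3) is $O((\rho p)^{-4})$, apart from logarithms arising at $a\to0$ and $b\to0$.

At large $w$ the endpoints in (13) give $N_k=(1+e^{ik\cdot w})/p+O(1/p^2|w|)$. Hence $v_{k_1}\to-a/(2p\bar a)+C$ as $a\to0$. Reality of $\Psi$ fixes $C=-k_1/(2p\bar k_1)$, and only $C$ survives the angular integration. This region contributes

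$$\frac{4\ln\rho p}{\rho^2}\;\frac4{\rho^2|d|^2}\;C\,\bar v_{k_2}(k_1)=\frac{16\pi\ln\rho p}{\rho^4|d|^2}\,p\,(e^{i\theta}-1)\,\Psi_{k_2}(k_1).$$

The region $b\to0$ gives the same amount, because $\Psi_{k_2}(k_1)=\Psi_{k_1}(k_2)$ by reflection. Thus

$$A_S+iA_P=-\frac{16\pi\,\Psi_{k_1}(k_2)}{\rho^4p}\Big(1-i\tan\frac\Phi2\Big)\ln\rho p+O\big((\rho p)^{-4}\big).\tag{26}$$

Wherever $\Psi_{k_1}(k_2)\neq0$, the ratio $W_P/W_S$ at large $|t|$ tends to $\tan^2(\Phi/2)$, in place of the $\tan^2\Phi$ of [4,6].

Let us finally turn to the data. Equations (12) and (23)–(26) assume fixed-coupling, leading-logarithmic evolution without Sudakov corrections. For $\rho\approx1/3$ fm there is also little room between $\Lambda_{QCD}$ and $1/\rho$. We therefore regard them as results on the high-energy limit of the model and do not fit them to WA102. Absolute rates and spin-two states are not treated here.

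The inequalities (7) need neither BFKL evolution nor small $\rho$. Close, Kirk and Schuler [7] describe the scalar data by $(1+\chi\cos\Phi)^2$, with $\chi<0$ for $f_0(1370)$ and $\chi>0$ for $f_0(1500)$, and they ask for the dynamical origin of this sign. For the instanton vertex, (7) requires $\chi\le0$. The excess of $f_0(1500)$ at $\Phi=0$ over $\Phi=\pi$ therefore cannot come from this vertex alone, whatever the two-gluon pomeron.

One possible source of the excess is absorption. For a Gaussian elastic amplitude it subtracts from (3) an average of the same expression at $(k_1+l,k_2+l)$, with a positive, rotation-invariant weight in $l$. By the Cauchy–Schwarz inequality the subtracted term at $p_1=p_2$ is largest at $\Phi=\pi$. This proves, for every $\Psi$, the trend noted in [10]. Since the subtraction is linear in the amplitude, it leaves (12) intact.

In summary, the $\cos^2\Phi$ and $\sin^2\Phi$ laws of instanton-induced production are the extreme case of inequalities valid for any two-gluon pomeron. For the BFKL pomeron the pointlike instanton vertex is a product of the two conformal Casimir operators. As a result the scalar amplitude takes the closed form (23), and the leading pseudoscalar amplitude arises only from the finite size of the instanton.
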